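\documentclass[a4paper,10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{definition}
\newtheorem{rmk}[theorem]{Remark}

\DeclareMathOperator{\Ext}{\mathsf{Ext}}
\DeclareMathOperator{\Tor}{\mathsf{Tor}}
\DeclareMathOperator{\pd}{\mathsf{pd}}
\DeclareMathOperator{\fd}{\mathsf{fd}}
\DeclareMathOperator{\depth}{\mathsf{depth}}
\DeclareMathOperator{\height}{\mathsf{height}}
\DeclareMathOperator{\Kdim}{\mathsf{dim}}
\newcommand{\Bcal}{\mathcal{B}}
\newcommand{\Ccal}{\mathcal{C}}
\newcommand{\Fcal}{\mathcal{F}}
\newcommand{\Lcal}{\mathcal{L}}
\newcommand{\Pcal}{\mathcal{P}}
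\newcommand{\Rcal}{\mathcal{R}}
\newcommand{\Scal}{\mathcal{S}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\qq}{\mathfrak{q}}
\newcommand{\xx}{\mathbf{x}}
\newcommand{\fin}{{<\aleph_0}}

\title[Finite type and Serre's conditions: a short proof]{A short proof of the finite type criterion for modules of bounded projective dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hrbek and Le Gros showed that, over a commutative noetherian ring, the modules of projective dimension at most $k$ form a class of finite type exactly when Serre's condition $(S_k)$ holds. We give a short elementary proof. Sufficiency comes from one exact sequence, obtained by clearing denominators in a first syzygy, and necessity from one explicit module. The same method proves their $k$-dimensional version of the Govorov--Lazard Theorem.
\end{abstract}
\maketitle

\section{Introduction}

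Projective modules are assembled from copies of the ring by taking direct sums and direct summands. One would like a comparable description of the class $\Pcal_k$ of modules of projective dimension at most $k$. Over a noetherian ring, Raynaud and Gruson \cite{RG71} showed that each module in $\Pcal_k$ is filtered by countably generated members of $\Pcal_k$; see \cite{AEJO} for general rings. Whether one can go on from countably generated to finitely generated modules depends on the ring.

The question is usually put in terms of the cotorsion pair $(\Pcal_k,\Pcal_k^\perp)$. This pair is of finite type if membership in $\Pcal_k^\perp$ can be tested on finitely generated modules of bounded projective dimension. By a theorem of Eklof and Trlifaj \cite{ET01}, this amounts to asking that the modules in $\Pcal_k$ be direct summands of modules filtered by finitely generated members of $\Pcal_k$.

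For commutative noetherian rings, Bazzoni and Herbera settled the case $k=1$ using Mittag-Leffler conditions \cite[Theorem 8.6]{BH09}. Hrbek and Le Gros treated the case $k=\Kdim R$ by tilting theory \cite{HLG23}, and then found the complete answer \cite[Theorem A]{HLG}, which has since been applied to Gorenstein homological dimensions \cite{DHLG}. Their result is the equivalence of (i) and (iii) below, and our purpose is to give a simpler proof of it.

\begin{mainthm}\label{main-A}
The following are equivalent for a commutative noetherian ring $R$ and an integer $k\geq 0$:
\begin{itemize}
\item[(i)] $R$ satisfies Serre's condition $(S_k)$;
\item[(ii)] each module in $\Pcal_k$ is a direct summand of a module filtered by modules $R/(x_1,\dots,x_d)$, where $x_1,\dots,x_d$ is a regular sequence and $0\leq d\leq k$;
\item[(iii)] the cotorsion pair $(\Pcal_k,\Pcal_k^\perp)$ is of finite type.
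\end{itemize}
Hence $R$ is Cohen--Macaulay precisely when \textup{(iii)} holds for every $k>0$.
\end{mainthm}

From \cite{HLG} we keep the reduction to countably generated modules, the use of the total quotient ring $Q$, and the induction on $k$ through the rings $R/sR$. Condition (ii) is not stated there, but it can also be extracted from that induction. What changes is the inductive step. In \cite{HLG}, one finds a countable multiplicative set $S$ whose inversion makes the given module $M$ projective, by extending a result of \cite{HPS}. One then replaces $M$ by a special $S$-divisible preenvelope, treats its localisation and its torsion part separately, and filters the torsion part by socles. The projective dimension of these socles is in turn bounded through a syzygy.

We work with the syzygy from the start. A free presentation $0\to\Omega\to F\to M\to 0$ splits over $Q$, and clearing the denominators of a splitting gives an exact sequence
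\[
0\longrightarrow F\longrightarrow M\oplus L\longrightarrow L/\Omega\longrightarrow 0
\]
in which $L/\Omega$ is filtered by modules $\Omega/s\Omega$. The induction hypothesis applies directly to these, so none of the steps just listed is needed.

For the converse we compare the Auslander--Buchsbaum formula with a module of the form $(R/(\xx))[t^{-1}]$, as is done in \cite{HLG} following Bass \cite{B62}. There the sequence $\xx$ comes from \cite[Propositions 5.2 and 5.4]{B62} and is regular only after localisation, so the module has to be descended to a countable localisation of $R$. We instead take $\xx$ regular in $R$ and move the prime ideal. This removes both the descent and the appeal to Bass's propositions.

The method also proves the second theorem of \cite{HLG}. Here $\Fcal_k$ is the class of modules of flat dimension at most $k$, and $\Pcal_k^\fin$ consists of the finitely generated modules in $\Pcal_k$.

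\begin{mainthm}\label{main-B}
For a commutative noetherian ring $R$ and an integer $k\geq0$, the equality $\Fcal_k=\varinjlim\Pcal_k^\fin$ is equivalent to the condition $(C_{k+1})$.

Hence $R$ is almost Cohen--Macaulay precisely when this equality holds for every $k>0$.
\end{mainthm}

No result of \cite{HLG} is used in the proofs. The external input is textbook material, recalled in \S\ref{s:prelim}, and we include a proof of the countable reduction.

\section{Preliminaries}\label{s:prelim}

All rings are commutative and unital. We write $\Pcal_k(R)$, $\Fcal_k(R)$, and so on, when the ring has to be specified.

\subsection{}\label{ss:cotorsion}
For a class of modules $\Ccal$, let $\Ccal^{\perp_1}$ consist of the modules $N$ with $\Ext^1_R(C,N)=0$ for all $C\in\Ccal$. Define $\Ccal^\perp$ in the same way using $\Ext^i_R$ for all $i>0$. Since $\Pcal_k$ is closed under syzygies, $\Pcal_k^{\perp_1}=\Pcal_k^\perp$. This class contains all $k$-th cosyzygies, so $(\Pcal_k,\Pcal_k^\perp)$ is a cotorsion pair. Over a noetherian ring, the pair is \emph{of finite type} if $\Pcal_k^\perp=\Scal^\perp$ for some $n\geq 0$ and some set $\Scal\subseteq\Pcal_n^\fin$.

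\subsection{}\label{ss:filt}
A module $M$ is \emph{filtered} by $\Ccal$ if it is the union of a continuous well-ordered chain of submodules $M_\alpha$ such that $M_0=0$ and each $M_{\alpha+1}/M_\alpha$ is isomorphic to a member of $\Ccal$. Eklof's Lemma \cite[Lemma 6.2]{GT12} states that $\Ext^1_R(M,N)=0$ for every such $M$ and every $N\in\Ccal^{\perp_1}$.

The class of direct summands of $\Ccal$-filtered modules is itself closed under filtrations. Indeed, if $(M_{\alpha+1}/M_\alpha)\oplus Y_\alpha$ is $\Ccal$-filtered for each $\alpha$, then the chain $M_\alpha\oplus\bigoplus_{\beta<\alpha}Y_\beta$ refines to a $\Ccal$-filtration of $M\oplus\bigoplus_\alpha Y_\alpha$.

\subsection{}\label{ss:syzygy}
An element of $R$ is \emph{regular} if it is not a zero-divisor. We denote by $Q$ the localisation of $R$ at all regular elements and put $M_Q=M\otimes_RQ$.

Let $\Omega$ be a submodule of a free module. Regular elements act injectively on $\Omega$, so $\Omega\subseteq\Omega_Q$, and $\Tor_i^R(\Omega,R/sR)=0$ for regular $s$ and $i>0$. Projective and flat resolutions of $\Omega$ therefore stay exact modulo $s$, which gives
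\begin{equation}\label{eq:mods}
\pd_{R/sR}(\Omega/s\Omega)\leq\pd_R\Omega,\qquad \fd_{R/sR}(\Omega/s\Omega)\leq\fd_R\Omega .
\end{equation}

\subsection*{Commutative noetherian rings}
For the rest of the paper, $R$ is noetherian.

\subsection{}\label{ss:depth}
Let $\xx=x_1,\dots,x_d$ be a regular sequence, possibly empty, and put $\bar R=R/(\xx)$. We use three standard facts.
\begin{itemize}
\item[(a)] If $\pp$ is a prime containing $\xx$, then $\xx$ is regular in $R_\pp$, and
\[
\depth\bar R_\pp=\depth R_\pp-d,\qquad \Kdim\bar R_\pp=\height\pp-d .
\]
In particular, $\pp$ is associated to $\bar R$ if and only if $\depth R_\pp=d$. See \cite[Chapter 1 and Appendix]{BH98}.
\item[(b)] If $M$ is any nonzero $\bar R$-module with $\pd_{\bar R}M<\infty$, then $\pd_RM=\pd_{\bar R}M+d$. This is the first change of rings theorem \cite[Theorem 4.3.3]{Wei94}, applied $d$ times.
\item[(c)] For any prime $\pp$, a finitely generated $R_\pp$-module of finite projective dimension has projective dimension at most $\depth R_\pp$. This follows from the Auslander--Buchsbaum formula \cite[Theorem 1.3.3]{BH98}.
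\end{itemize}

\subsection{}\label{ss:serre}
Serre's condition $(S_k)$ and Ionescu's condition $(C_{k+1})$ \cite{Ion} require, respectively, that
\[
\depth R_\pp\geq\min\{\height\pp,\,k\}\qquad\text{and}\qquad \depth R_\pp\geq\min\{\height\pp-1,\,k\}
\]
for all primes $\pp$. The ring is Cohen--Macaulay when the first condition holds for all $k$, and almost Cohen--Macaulay when the second does.

Let $k\geq1$ and let $s$ be a regular non-unit. By \ref{ss:depth}(a), passing to $R/sR$ lowers both depth and height by one. So $(S_k)$ for $R$ implies $(S_{k-1})$ for $R/sR$, and $(C_{k+1})$ for $R$ implies $(C_k)$ for $R/sR$. Also, $(S_k)$ forces the associated primes of $R$ to have height $0$, and $(C_{k+1})$ forces them to have height at most $1$.

\medskip
The next two lemmas are known, and we prove them to keep the paper self-contained.

\begin{lemma}\label{overQ}
Let $M$ be an $R$-module of finite flat dimension.
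\begin{itemize}
\item[(i)] If all associated primes of $R$ have height at most $1$, then $M_Q$ is flat over $Q$.
\item[(ii)] If they all have height $0$, then $M_Q$ is projective over $Q$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) A prime consisting of zero-divisors lies in an associated prime. It either equals that prime or is minimal, so it is itself associated. Thus $Q/\qq$ embeds in $Q$ for every prime $\qq$ of $Q$. Suppose that $n=\fd_QM_Q>0$. The functor $\Tor^Q_n(M_Q,-)$ preserves monomorphisms and vanishes on $Q$. It therefore vanishes on every $Q/\qq$, and hence on all finitely generated $Q$-modules. This contradicts the choice of $n$.

(ii) Now $Q$ is artinian, so flat $Q$-modules are projective \cite[Theorem P]{B60}.
\end{proof}

\begin{lemma}[{\cite[Corollaire II.3.2.5]{RG71}}]\label{countable}
For $k\geq1$, every $M\in\Pcal_k$ is filtered by countably generated modules in $\Pcal_k$.
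\end{lemma}

\begin{proof}
By Eilenberg's swindle, $M$ has a free resolution $(F,\partial)$ of length at most $k$. Fix a basis in each degree. Call a subcomplex $G$ \emph{good} if it is spanned by basis elements and $G_i\cap\partial F_{i+1}=\partial G_{i+1}$ for all $i\geq0$. The latter condition says that $F/G$ has no homology in positive degrees. In that case $G$ is a free resolution of the image $M'$ of $G_0$ in $M$, and $F/G$ is a free resolution of $M/M'$. Unions of chains of good subcomplexes are good.

Each basis element lies in a good subcomplex of countable rank. Indeed, let $G$ be the span of countably many basis elements. The modules $G_i\cap\partial F_{i+1}$ are countably generated because $R$ is noetherian. Adding countably many basis elements, we obtain $G'\supseteq G$ with $\partial G\subseteq G'$ and $G_i\cap\partial F_{i+1}\subseteq\partial G'_{i+1}$ for all $i$. Repeat this $\omega$ times and take the union.

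Applying this to the successive quotients of $F$, we write $F$ as the union of a continuous chain of good subcomplexes whose consecutive factors have countable rank. The images of their degree zero terms filter $M$, and the factors of this filtration are resolved by the factors of the chain.
\end{proof}

\subsection{}\label{ss:lim}
The following is needed only in \S\ref{s:flat}. We write $\varinjlim\Pcal_k^\fin$ for the class of direct limits of modules in $\Pcal_k^\fin$. By Lenzing's criterion \cite[Proposition 2.1]{Len83}, a module $M$ lies in this class if and only if every map from a finitely generated module to $M$ factors through a member of $\Pcal_k^\fin$. The class is therefore closed under direct limits and under images of pure epimorphisms. The Govorov--Lazard Theorem \cite{Laz69} states that $\Fcal_0=\varinjlim\Pcal_0^\fin$.

\section{Serre's condition $(S_k)$ and the finite type of $\Pcal_k$}\label{s:proj}

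This section contains the proof of Theorem~\ref{main-A}. Its main step is the following lemma, which holds over any commutative ring.

\begin{lemma}\label{key}
Let $0\to\Omega\to F\xrightarrow{\pi}M\to0$ be exact, with $F$ a countably generated free module, and suppose that $M_Q$ is projective over $Q$. Then $M$ is a direct summand of a module filtered by $F$ and by modules $\Omega/s\Omega$ with $s$ regular.
\end{lemma}

\begin{proof}
The sequence splits after tensoring with $Q$, so the inclusion $\Omega\subseteq\Omega_Q$ extends to a map $\sigma\colon F\to\Omega_Q$. Let $e_1,e_2,\dots$ generate $F$, and choose regular elements $s_n$ with $s_n\sigma(e_n)\in\Omega$. Inside $\Omega_Q$, put
\[
L_0=\Omega,\qquad L_n=(s_1\cdots s_n)^{-1}\Omega,\qquad L=\bigcup_{n\geq 0}L_n .
\]
Then $\sigma(F)\subseteq L$, and multiplication by $s_1\cdots s_n$ gives $L_n/L_{n-1}\cong\Omega/s_n\Omega$.

The map $(\pi,\sigma)\colon F\to M\oplus L$ restricts to the inclusion $\Omega\subseteq L$ and induces the identity on the quotients $F/\Omega=M=(M\oplus L)/L$. By the snake lemma there is an exact sequence
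\[
0\longrightarrow F\xrightarrow{(\pi,\sigma)}M\oplus L\longrightarrow L/\Omega\longrightarrow0 .
\]
So $M\oplus L$ is filtered by $F,\ \Omega/s_1\Omega,\ \Omega/s_2\Omega,\ \dots$
\end{proof}

Let $\Rcal_k(R)$ be the set of modules $R/(\xx)$, where $\xx$ is a regular sequence of length at most $k$. It contains $R$, and it is contained in $\Pcal_k^\fin$ by \ref{ss:depth}(b). Let $\Bcal_k(R)$ be the class of direct summands of $\Rcal_k(R)$-filtered modules. This class contains the projective modules and is closed under direct summands and filtrations, see \ref{ss:filt}.

\begin{prop}\label{sufficient}
If $R$ satisfies $(S_k)$, then $\Pcal_k(R)\subseteq\Bcal_k(R)$.
\end{prop}

\begin{proof}
We use induction on $k$, for all rings at once. The case $k=0$ is clear, so let $k\geq1$. By Lemma~\ref{countable}, it suffices to treat a countably generated $M\in\Pcal_k(R)$. Choose an exact sequence $0\to\Omega\to F\to M\to0$ with $F$ free and countably generated. By \ref{ss:serre} and Lemma~\ref{overQ}(ii), $M_Q$ is projective over $Q$. By Lemma~\ref{key}, it remains to show that $\Omega/s\Omega\in\Bcal_k(R)$ for every regular non-unit $s$.

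We have $\pd_R\Omega\leq k-1$, and $R/sR$ satisfies $(S_{k-1})$. So \eqref{eq:mods} and the induction hypothesis give
\[
\Omega/s\Omega\in\Pcal_{k-1}(R/sR)\subseteq\Bcal_{k-1}(R/sR)\subseteq\Bcal_k(R).
\]
The last inclusion holds because $\Rcal_{k-1}(R/sR)\subseteq\Rcal_k(R)$.
\end{proof}

We turn to the necessity of Serre's condition.

\begin{prop}\label{necessary}
If $(\Pcal_k,\Pcal_k^\perp)$ is of finite type, then $R$ satisfies $(S_k)$.
\end{prop}

\begin{proof}
Write $\Pcal_k^\perp=\Scal^\perp$ as in \ref{ss:cotorsion}. We first show that
\begin{equation}\label{eq:bound}
\pd_{R_\pp}M_\pp\leq\depth R_\pp\qquad\text{for all $M\in\Pcal_k$ and all primes $\pp$.}
\end{equation}
Put $d=\depth R_\pp$. Let $X$ be any $R_\pp$-module and $N$ a $d$-th cosyzygy of $X$ over $R_\pp$. Then $\Ext_R^i(Y,N)\cong\Ext^{d+i}_{R_\pp}(Y_\pp,X)$ for all $R$-modules $Y$ and all $i>0$. This vanishes for $Y\in\Scal$ by \ref{ss:depth}(c). Hence $N\in\Pcal_k^\perp$, so it vanishes for $Y=M$ too, which proves \eqref{eq:bound}.

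Now suppose that $\depth R_\qq<\min\{\height\qq,k\}$ for some prime $\qq$. Let $\xx$ be a maximal $R$-regular sequence in $\qq$, say of length $d$, and put $\bar R=R/(\xx)$. Then $d\leq\depth R_\qq$, so $d<k$ and $d<\height\qq$. By maximality, $\qq$ consists of zero-divisors on $\bar R$, so it lies in an associated prime $\pp$ of $\bar R$. By \ref{ss:depth}(a), $\depth R_\pp=d$ and the local ring $A=\bar R_\pp$ has positive dimension. Choose $t\in\pp$ that is not nilpotent in $A$, and put
\[
M=\bar R[t^{-1}]\cong\bar R[T]/(1-tT).
\]
Since $1-tT$ is regular in the polynomial ring $\bar R[T]$, we have $\pd_{\bar R}M\leq1$. Thus $\pd_RM\leq d+1\leq k$ by \ref{ss:depth}(b).

The module $M_\pp=A[t^{-1}]$ is nonzero. It is not projective over $A$, because any $A$-linear map $A[t^{-1}]\to A$ has image in $\bigcap_nt^nA$, which is zero by Krull's intersection theorem. Hence $\pd_AM_\pp=1$, and \ref{ss:depth}(b) gives $\pd_{R_\pp}M_\pp=d+1$. This contradicts \eqref{eq:bound}.
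\end{proof}

\begin{proof}[Proof of Theorem~\ref{main-A}]
Proposition~\ref{sufficient} is (i)$\Rightarrow$(ii), and Proposition~\ref{necessary} is (iii)$\Rightarrow$(i). If (ii) holds, then Eklof's Lemma gives the first inclusion in
\[
\Rcal_k^{\perp_1}\subseteq\Pcal_k^{\perp_1}=\Pcal_k^\perp\subseteq\Rcal_k^\perp\subseteq\Rcal_k^{\perp_1}.
\]
So $\Pcal_k^\perp=\Rcal_k^\perp$, which proves (iii). The last assertion follows from \ref{ss:serre}.
\end{proof}

\begin{rmk}
The proof shows that, under $(S_k)$, a module $N$ lies in $\Pcal_k^\perp$ as soon as $\Ext^1_R(R/(\xx),N)=0$ for all regular sequences $\xx$ of length at most $k$. For $k=1$ this identifies $\Pcal_1^\perp$ with the class of divisible modules, as in \cite{BH09}.
\end{rmk}

\section{The Govorov--Lazard property for $\Fcal_k$}\label{s:flat}

We now prove Theorem~\ref{main-B}. A pure epimorphism takes the place of the splitting in Lemma~\ref{key}, and no countability is needed. Write $\Lcal_k(R)=\varinjlim\Pcal_k^\fin(R)$. We start with an easy special case of the closure of $\Lcal_k$ under extensions, for which see \cite{AHT04}.

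\begin{lemma}\label{extension}
If a module $E$ has a free submodule $F$ with $E/F\in\Lcal_k$, then $E\in\Lcal_k$.
\end{lemma}

\begin{proof}
Write $E/F=\varinjlim C_i$ with $C_i\in\Pcal_k^\fin$. Then $E$ is the direct limit of the pullbacks $E\times_{E/F}C_i$, so we may assume that $E/F\in\Pcal_k^\fin$. Choose a finitely generated submodule $E'$ with $E=E'+F$. The module $E'\cap F$ is finitely generated, so $E$ is the directed union of the modules $E'+F'$, where $F'\supseteq E'\cap F$ is spanned by a finite part of a fixed basis of $F$. Each $E'+F'$ is an extension of $E/F$ by $F'$, and so belongs to $\Pcal_k^\fin$.
\end{proof}

\begin{prop}\label{flatsufficient}
If $R$ satisfies $(C_{k+1})$, then $\Fcal_k=\Lcal_k$.
\end{prop}

\begin{proof}
Since $\Tor$ commutes with direct limits, $\Lcal_k\subseteq\Fcal_k$. We prove the other inclusion by induction on $k$, starting from the Govorov--Lazard Theorem. Let $k\geq1$ and $M\in\Fcal_k$, and choose an exact sequence $0\to\Omega\to F\to M\to0$ with $F$ free.

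By \ref{ss:serre} and Lemma~\ref{overQ}(i), $M_Q$ is flat over $Q$, hence over $R$. So $F_Q\to M_Q$ is a pure epimorphism, and so is its pullback $E\to M$, where $E=F_Q\times_{M_Q}M$. By \ref{ss:lim}, it suffices to show that $E\in\Lcal_k$.

The natural map $F\to E$ restricts to the inclusion $\Omega\subseteq\Omega_Q$ and induces the identity on $M$. The snake lemma gives an exact sequence
\[
0\longrightarrow F\longrightarrow E\longrightarrow\Omega_Q/\Omega\longrightarrow0 .
\]
The last term is the directed union of the modules $s^{-1}\Omega/\Omega\cong\Omega/s\Omega$ with $s$ regular. If $s$ is not a unit, then $R/sR$ satisfies $(C_k)$, so \eqref{eq:mods}, the induction hypothesis and \ref{ss:depth}(b) give
\[
\Omega/s\Omega\in\Fcal_{k-1}(R/sR)=\Lcal_{k-1}(R/sR)\subseteq\Lcal_k(R).
\]
Thus $\Omega_Q/\Omega\in\Lcal_k$, and $E\in\Lcal_k$ by Lemma~\ref{extension}.
\end{proof}

\begin{prop}\label{flatnecessary}
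If $\Fcal_k=\Lcal_k$, then $R$ satisfies $(C_{k+1})$.
\end{prop}

\begin{proof}
Suppose that $d=\depth R_\pp<\min\{\height\pp-1,k\}$ for some prime $\pp$, and put $A=R_\pp$. By the hypothesis and \ref{ss:depth}(c), we have $\fd_AM_\pp\leq d$ for every $M\in\Fcal_k(R)$.

Let $\xx$ be a regular sequence of length $d$ in $A$. The local ring $A/(\xx)$ has dimension at least $2$, and its maximal ideal is a union of primes of height at most $1$ by the principal ideal theorem. By prime avoidance, it has infinitely many primes. So some prime $\qq$ of $A$ contains $\xx$ and is not associated to $A/(\xx)$, and $\depth A_\qq>d$ by \ref{ss:depth}(a).

Let $M$ be the quotient of $A_\qq$ by a regular sequence of length $d+1$. Its flat dimension is $d+1$ over $A_\qq$. As $A_\qq$ is a localisation of both $A$ and $R$, the same holds over these two rings. Thus $M\in\Fcal_k(R)$ and $\fd_AM_\pp=\fd_AM=d+1$, a contradiction.
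\end{proof}

\begin{proof}[Proof of Theorem~\ref{main-B}]
The two implications are Propositions~\ref{flatsufficient} and~\ref{flatnecessary}. The last assertion follows from \ref{ss:serre}.
\end{proof}

\end{document}
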